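\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\tsr}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic twisted tensor products]{A short proof of the unique extension criterion for quadratic twisted tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be quadratic algebras over a field, and let $\tau$ be a graded twisting map. Conner and Goetz proved that $A\tsr_\tau B$ is quadratic exactly when $\tau$ has the unique extension property. We give a short proof of this theorem, and of its version for arbitrary connected graded algebras, by choosing a vector space complement in a single degree. We also show that their Koszulity criterion for separable twisting maps is false as stated, and we prove a corrected form.
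\end{abstract}

\maketitle

\section{Introduction}

An algebra $C$ factors through subalgebras $A$ and $B$ if multiplication $A\tsr B\to C$ is bijective. \v{C}ap, Schichl and Van\v{z}ura \cite{CSV} showed that such a factorization amounts to a \emph{twisting map} $\tau:B\tsr A\to A\tsr B$, which rewrites each product $ba$ in the standard order. One then writes $C=A\tsr_\tau B$.

Suppose that $A$ and $B$ are connected graded algebras. When $\tau$ is invertible and respects the two gradings separately, the Koszul property passes from $A$ and $B$ to $C$; see \cite{JLS}, \cite{WW}. Conner and Goetz \cite{CG} studied twisting maps that respect only the total degree. In that generality $C$ can fail to be quadratic even when $A$ and $B$ are polynomial rings in one variable. Their main theorem identifies the obstruction. Say that $\tau$ has the \emph{unique extension property} if, for each $n\ge3$, the twisting identities through degree $n$ determine $\tau_n$ from the lower components of $\tau$ (Definition \ref{uep}).

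\begin{thm}[{\cite[Theorems 4.3 and 1.2]{CG}}]\label{main}
Let $A$ and $B$ be connected graded algebras and let $\tau:B\tsr A\to A\tsr B$ be a graded twisting map. Then $\tau$ has the unique extension property if and only if the ideal of the free product $A\ast B$ defining $A\tsr_\tau B$ is generated in degree $2$. When $A$ and $B$ are quadratic, this happens if and only if $A\tsr_\tau B$ is quadratic.
\end{thm}

The theorem underlies the classification results of \cite{CG2}. A related extension property for $\K[x]$ and $\K[y]$ is studied with infinite matrices in \cite{BV}. The only earlier proof of Theorem \ref{main} that we know is the original one. It converts the problem of extending a partial twisting map into a linear equation $f\delta=R$ for two explicit operators, and shows that uniqueness is equivalent to surjectivity of $\delta$ \cite[Lemma 3.1]{CG}. A computation in the free product then uses a preimage under $\delta$ to express each relation through relations of lower degree.

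Our proof needs neither the extension equation nor that computation. Impose only the quadratic twisting relations on $A\ast B$, and go to the first degree $n$ in which another twisting relation is missing. After truncation above degree $n$, \emph{every} subspace of degree $n$ is an ideal. So instead of imposing the missing relation $ba=\tau(b\tsr a)$, we are free to impose $ba=\tau(b\tsr a)+ab$, and this is a second extension. The easier converse implication is essentially the argument of \cite{CG}.

The paper is arranged as follows. Section 2 proves the two standard facts about twisting maps that we use, and Section 3 proves Theorem \ref{main}. No result of \cite{CG} is assumed. The rest of the paper is independent of Section 3 and concerns the other principal result of \cite{CG}, a Koszulity criterion for \emph{separable} twisting maps \cite[Theorem 1.3 = Theorem 5.10]{CG}. That statement is false in its full generality. Section 4 proves a corrected form, together with the corollary for free $B$ \cite[Corollary 1.4]{CG}, and Section 5 gives the counterexample. All statements and numbers quoted from \cite{CG} are those of its arXiv version.

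\section{Preliminaries}

Algebras are associative, unital, $\N$-graded, connected and locally finite dimensional over a field $\K$. Tensor products are over $\K$ and carry the total grading.

\subsection{Twisting maps and their truncations}

We regard $A\tsr B$ as an $A$-$B$-bimodule, and identify $a\in A$ with $a\tsr1$ and $b\in B$ with $1\tsr b$. Let $n\le\infty$. A graded linear map $\sigma:B\tsr A\to A\tsr B$ is \emph{twisting to degree $n$} if, in degrees at most $n$, it is unital, meaning $\sigma(1\tsr a)=a\tsr 1$ and $\sigma(b\tsr1)=1\tsr b$, and satisfies
\begin{equation}\label{twist}
\sigma(\mu_B\tsr\mu_A)=(\mu_A\tsr\mu_B)(1\tsr\sigma\tsr1)(\sigma\tsr\sigma)(1\tsr\sigma\tsr1).
\end{equation}
Here $\mu_A$ and $\mu_B$ are the multiplications. For $n=\infty$ we call $\sigma$ a \emph{graded twisting map}.

The next lemma is the correspondence of \cite{CSV}, in the truncated form noted in \cite[Remark 2.1 and Proposition 2.3]{CG}. We include the verification.

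\begin{lemma}\label{assoc}
Let $\sigma$ be graded, and unital in degrees at most $n$. Give $C_{\sigma,n}=(A\tsr B)/(A\tsr B)_{>n}$ the product
\[(a\tsr b)\cdot(a'\tsr b')=a\,\sigma(b\tsr a')\,b'.\]
The following are equivalent.
\begin{enumerate}
\item The map $\sigma$ is twisting to degree $n$.
\item $b\cdot(aa')=(b\cdot a)\cdot a'$ and $(bb')\cdot a=b\cdot(b'\cdot a)$ for all $a,a'\in A$ and $b,b'\in B$.
\item The product is associative.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b'\cdot a=\sum a_i\tsr b_i$. On $b\tsr b'\tsr a\tsr a'$, identity \eqref{twist} reads
\[(bb')\cdot(aa')=\sum(b\cdot a_i)\cdot(b_i\cdot a').\]
This follows from (3). Setting $b=1$ or $a'=1$ in it gives (2).

Assume (2). The product is left $A$-linear in its first argument and right $B$-linear in its second. Hence $b\cdot(az)=(b\cdot a)\cdot z$ and $(zb')\cdot a'=z\cdot(b'\cdot a')$ for all $z\in C_{\sigma,n}$, and so
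\[
\bigl(b\cdot(a\tsr b')\bigr)\cdot a'=(b\cdot a)\cdot(b'\cdot a')=b\cdot\bigl((a\tsr b')\cdot a'\bigr).
\]
The same linearity now gives (3).
\end{proof}

\begin{rmk}\label{dictionary}
Let $E$ be an algebra with graded homomorphisms $A\to E\leftarrow B$ such that multiplication $(A\tsr B)_{\le n}\to E$ is bijective. Define $\sigma$ in degrees at most $n$ by the equation $ba=\sigma(b\tsr a)$ in $E$, and arbitrarily above degree $n$. The product of $C_{\sigma,n}$ is then that of $E$, so $\sigma$ is twisting to degree $n$.
\end{rmk}

For a graded twisting map $\tau$, put $A\tsr_\tau B=C_{\tau,\infty}$. View $A\tsr B$ inside the free product $A\ast B$ as the span of the products $ab$. A \emph{$\tau$-relation} is an element $ba-\tau(b\tsr a)$ of $A\ast B$, with $a$ and $b$ homogeneous of positive degree. Let $I_\tau$ be the ideal generated by the $\tau$-relations.

Modulo $I_\tau$, the subspace $A\tsr B$ is closed under multiplication and contains $A$ and $B$, so it is everything. The natural homomorphism $A\ast B\to A\tsr_\tau B$ kills $I_\tau$ and is the identity on $A\tsr B$. We obtain the presentation of Borowiec and Marcinek \cite{BM}:
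\begin{equation}\label{split}
A\ast B=(A\tsr B)\oplus I_\tau,\qquad A\tsr_\tau B\cong(A\ast B)/I_\tau.
\end{equation}

\subsection{Quadratic and Koszul algebras}

If $C$ is generated by $C_1$, its \emph{quadratic part} $q(C)$ is the algebra on $C_1$ defined by the degree $2$ relations of $C$. The algebra $C$ is \emph{quadratic} if $q(C)\to C$ is an isomorphism.

The rest of this subsection is needed only in Sections 4 and 5; see \cite{PP} for details. An algebra $C$ is \emph{Koszul} if $\Tor_i^C(\K,\K)$ is concentrated in internal degree $i$ for all $i$. Equivalently, $\K$ has a \emph{linear} free resolution, one whose $i$th term is generated in degree $i$. These Tor spaces are the homology of the bar complex, with terms $C_+^{\tsr i}$. Taking Euler characteristics shows that the Hilbert series of a Koszul algebra satisfies
\begin{equation}\label{hilb}
h_C(t)^{-1}=\sum_i(-1)^i\dim\Tor^C_i(\K,\K)_i\;t^i.
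\end{equation}

\section{Unique extensions and quadratic relations}

Fix algebras $A$ and $B$ and a graded twisting map $\tau:B\tsr A\to A\tsr B$.

\begin{defn}[{\cite[Definition 4.2]{CG}, \cite[Definition 2.3]{CG2}}]\label{uep}
The map $\tau$ has the \emph{unique extension property} if the following holds for every $n\ge3$: whenever $\sigma$ is twisting to degree $n$ and $\sigma_i=\tau_i$ for all $i<n$, we have $\sigma_n=\tau_n$.
\end{defn}

No condition is placed on $\sigma$ above degree $n$. Let $Q$ be the quotient of $A\ast B$ by the $\tau$-relations of degree $2$, and let $N$ be the image of $I_\tau$ in $Q$. By \eqref{split},
\[Q=(A\tsr B)\oplus N,\qquad Q/N\cong A\tsr_\tau B.\]
The ideal $I_\tau$ is generated in degree $2$ precisely when $N=0$. The next two results therefore make up Theorem \ref{main}.

\begin{thm}\label{core}
The map $\tau$ has the unique extension property if and only if $N=0$.
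\end{thm}

\begin{proof}
Suppose $N=0$. Let $\sigma$ be twisting to degree $n\ge3$ and agree with $\tau$ below degree $n$. As $\sigma_2=\tau_2$, the natural homomorphism $A\ast B\to C_{\sigma,n}$ factors through $Q$, and so it kills every $\tau$-relation. It sends $ba-\tau(b\tsr a)$ to $\sigma(b\tsr a)-\tau(b\tsr a)$. Hence $\sigma_n=\tau_n$.

Suppose $N\ne0$. Among the $\tau$-relations that are nonzero in $Q$, choose one, $r=ba-\tau(b\tsr a)$, of least degree $n$. Then $n\ge3$, and $Q_i=(A\tsr B)_i$ for $i<n$. Since $0\neq r\in N$, the element $r-ab$ of $Q_n$ lies outside $(A\tsr B)_n$. So we may choose a subspace $L$ with
\[Q_n=(A\tsr B)_n\oplus L,\qquad r-ab\in L.\]
Because $Q_0=\K$, the subspace $L\oplus Q_{>n}$ is an ideal. The space $(A\tsr B)_{\le n}$ maps bijectively onto the algebra $E=Q/(L\oplus Q_{>n})$, so Remark \ref{dictionary} gives a map $\sigma$ that is twisting to degree $n$. The $\tau$-relations of degree less than $n$ vanish in $E$, so $\sigma_i=\tau_i$ for $i<n$. But $r=ab$ in $E$, so
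\[\sigma(b\tsr a)=\tau(b\tsr a)+a\tsr b\ne\tau(b\tsr a).\qedhere\]
\end{proof}

\begin{cor}
If $A$ and $B$ are quadratic, then $A\tsr_\tau B$ is quadratic if and only if $\tau$ has the unique extension property.
\end{cor}

\begin{proof}
The algebra $Q$ is now quadratic, and $N$ vanishes in degrees at most $2$. Thus $Q$ is the quadratic part of $Q/N\cong A\tsr_\tau B$, and the latter is quadratic exactly when $N=0$.
\end{proof}

\section{Separable twisting maps and the Koszul property}

Let $A$ and $B$ be generated in degree $1$. In \cite[Definition 5.6]{CG}, a graded twisting map $\tau$ is called \emph{separable} if $B_1=B_1'\oplus B_1''$ with
\[
\tau(B_1'\tsr A_1)\subseteq (A_2\tsr B_0)\oplus (A_1\tsr B_1'),\qquad
\tau(B_1''\tsr A_1)\subseteq (A_1\tsr B_1'')\oplus (A_0\tsr B_1B_1'').
\]
Filter $B$ by the spans of those products of elements of $B_1'\cup B_1''$ that have at least $j$ factors in $B_1''$, for $j\ge 0$. Let $\widetilde B$ be the associated graded algebra.

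Write $I_2$ and $J_2$ for the spaces of quadratic relations of $A$ and $B$. Write $\tau_A$ and $\tau_B$ for the components of $\tau|_{B_1\tsr A_1}$ in $A_2\tsr B_0$ and $A_0\tsr B_2$, and $\pi_W$ for projection to a summand $W$. The criterion \cite[Theorem 5.10]{CG} asserts that $A\tsr_\tau B$ is Koszul if $\tau$ is separable, $A$ is Koszul, $B$ is quadratic, $\widetilde B$ has a Koszul quadratic part and no cubic defining relations, and
\begin{equation}\label{proj}
\begin{aligned}
\pi_{A_0\tsr A_2\tsr B_1}(1\tsr\tau)(\tau_B\tsr1)(B_1\tsr I_2)&=0,\\
\pi_{A_1\tsr B_2\tsr B_0}(\tau\tsr1)(1\tsr\tau_A)(J_2\tsr A_1)&=0.
\end{aligned}
\end{equation}
For quadratic $B$, the hypothesis on $\widetilde B$ is equivalent to $\widetilde B$ being Koszul \cite[Chapter 4, Theorem 7.1]{PP}.

Example \ref{counter} refutes this assertion. The trouble comes from terms of $\tau(B_1''\tsr A_1)$ in $B_1'B_1''$. If they are absent, or if $B$ is free, the conclusion holds and \eqref{proj} is unnecessary. As in \cite{CG}, we use the filtration method of \cite[Chapter 4, Section 7]{PP}, but we choose an order for which the twisting degenerates to zero.

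\begin{thm}\label{sep}
Let $A$ be Koszul, let $B$ be generated in degree $1$, and let $\tau$ be separable. Then $C=A\tsr_\tau B$ is Koszul in each of the following cases.
\begin{enumerate}
\item $\widetilde B$ is Koszul and $\tau(B_1''\tsr A_1)\subseteq(A_1\tsr B_1'')\oplus(A_0\tsr B_1''B_1'')$.
\item $B$ is free on $B_1$.
\end{enumerate}
\end{thm}

\begin{proof}
A \emph{weight} is a pair $(i,w)$, where $i\in\N$ and $w$ is a word in letters $X<Y<Z$. Weights are multiplied by addition and concatenation. For words of equal length, declare $(i,w)<(j,w')$ if $i>j$, or if $i=j$ and $w$ precedes $w'$ lexicographically. Multiplication on either side preserves strict inequalities.

Give $A_1$ the weight $(0,X)$ and $B_1'$ the weight $(0,Y)$. Give $B_1''$ the weight $(1,Y)$ in case (1), and $(1,Z)$ in case (2). Filter $C_n$ by the spans of the products of $n$ generators of weight at most a given weight. Filter $B$ in the same way, using its own generators. Then $D=\gr B$ is $\widetilde B$ in case (1) and $B$ in case (2), so $D$ is Koszul.

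Let $x\in A_1$, $u\in B_1'$ and $d\in B_1''$. The twisting map rewrites $ux$ and $dx$ as combinations of products of smaller weight:
\[
\begin{array}{lll}
ux: & (0,YX)>(0,XY),\ (0,XX); &\\
dx: & (1,YX)>(1,XY),\ (2,YY) &\text{in case (1)};\\
dx: & (1,ZX)>(1,XZ),\ (1,YZ),\ (2,ZZ) &\text{in case (2)}.
\end{array}
\]
The images of the natural homomorphisms $A\to\gr C\leftarrow D$ therefore satisfy $D_+A_+=0$. They generate $\gr C$, so $\gr C$ is a quotient of $P=(A\ast D)/\la D_+A_+\ra$. As a graded vector space $P=A\tsr D$, which has the Hilbert series of $C$. Hence $\gr C\cong P$.

Regard $A$ as a left $P$-module through $P\to P/\la D_+\ra=A$. The algebra $P$ is a free right $D$-module with $P\tsr_D\K=A$. Inducing a linear resolution of $\K$ from $D$ thus gives a linear resolution of $A$ over $P$. Let $F_\bullet$ be a linear resolution of $\K$ over $A$. Then $\Tor^P_p(\K,F_q)$ is concentrated in degree $p+q$, and the spectral sequence $\Tor^P_p(\K,F_q)\Rightarrow\Tor^P_{p+q}(\K,\K)$ shows that $P$ is Koszul.

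Finally, the weights give a finite filtration of each internal degree of the bar complex of $C$, whose associated graded complex is the bar complex of $\gr C$. So $\dim\Tor_i^C(\K,\K)_j\le\dim\Tor_i^P(\K,\K)_j$, and $C$ is Koszul.
\end{proof}

\section{Examples}

The first example illustrates the proof of Theorem \ref{core}.

\begin{ex}
In \cite[Example 5.4]{CG} one has $A=\K[x]$, $B=\K[y]$ and $\tau(y\tsr x)=x^2\tsr1-x\tsr y+1\tsr y^2$. With $z=x-y$ we get $Q=\K\la x,z\ra/\la z^2\ra$. Thus $\dim Q_3=5$, while $\dim(A\tsr B)_3=4$, and uniqueness fails in degree $3$. The complements of $(A\tsr B)_3$ in $Q_3$ form a four-dimensional affine space, in agreement with the four-parameter family of extensions found in \cite{CG}.
\end{ex}

Quadratic twisted tensor products of Koszul algebras that are not Koszul were first found in \cite{CG2}. The next example is a failure of the Koszul property under all the hypotheses of \cite[Theorem 5.10]{CG}.

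\begin{ex}\label{counter}
Over any field, let
\[A=\K[x],\qquad B=\K\la u,v,d\ra/\la ud-du,\ vd\ra.\]
The leading words $ud$ and $vd$ do not overlap. By the Diamond Lemma \cite{Bergman}, the monomials $d^iw$, with $w$ a word in $u$ and $v$, form a basis of $B$, and $h_B(t)=(1-t)^{-1}(1-2t)^{-1}$. An algebra with a quadratic Gr\"obner basis is Koszul \cite{Priddy}, so $B$ is Koszul. Since $u$ and $d$ commute, $bd=0$ for every monomial $b$ involving $v$.

Define a unital graded map $\tau$ by setting, for $j\ge1$ and a monomial $b$,
\[
\tau(b\tsr x^j)=
\begin{cases}
x^{k+j}\tsr1 & \text{if } b=u^k,\\
1\tsr d^iu^{k+j} & \text{if } b=d^iu^k \text{ with } i\ge1,\\
0 & \text{if $b$ involves $v$}.
\end{cases}
\]
We check Lemma \ref{assoc}(2). Let $j,l\ge1$. In the three cases, $b\cdot x^{j+l}$ and $(b\cdot x^j)\cdot x^l$ both equal $x^{k+j+l}$, $d^iu^{k+j+l}$ and $0$, respectively. Next compare $(bb')\cdot x^j$ with $b\cdot(b'\cdot x^j)$ for monomials $b$ and $b'$.
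\begin{itemize}
\item If $b'$ involves $v$, both vanish.
\item If $b'=u^k$, both equal $b\cdot x^{k+j}$.
\item If $b'=d^iu^k$ with $i\ge1$, both equal $bd^iu^{k+j}$. When $b$ involves $v$, this uses $bd=0$.
\end{itemize}
So $\tau$ is a graded twisting map. In $C=A\tsr_\tau B$ we have
\[ux=x^2,\qquad vx=0,\qquad dx=du=ud.\]

Thus $\tau$ is separable, with $B_1'=\K u\oplus\K v$ and $B_1''=\K d$. The relations of $B$ are homogeneous in $d$, so $\widetilde B\cong B$ is Koszul. The first condition in \eqref{proj} holds because $I_2=0$. The second holds because $\tau(B_1\tsr A_2)$ has no component in $A_1\tsr B_2$.

However, $vd=d(u-x)=(u-x)x=0$ in $C$, so
\[v\tsr d\tsr(u-x)\tsr x\in C_+^{\tsr4}\]
is a nonzero cycle in the bar complex. It is not a boundary, since $C_+^{\tsr5}$ vanishes in degree $4$. Hence $\Tor_4^C(\K,\K)_4\ne0$. On the other hand,
\[h_C(t)^{-1}=(1-t)^2(1-2t)\]
has no term in $t^4$. By \eqref{hilb}, $C$ is not Koszul.
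\end{ex}

\begin{rmk}
The proof of \cite[Theorem 5.10]{CG} gives $u$, $x$, $d$ the weights $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ in $\N^3$, ordered lexicographically. Applied to Example \ref{counter}, it takes the leading part of $dx-ud$ to be $dx$. In that order the leading part is $ud$, because $(1,0,1)>(0,1,1)$. This issue has no bearing on Theorem \ref{main}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BV}
R.~Bances and C.~Valqui, \emph{On the classification of graded twisted planes}, arXiv:1907.09374.

\bibitem{Bergman}
G.~M.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem{BM}
A.~Borowiec and W.~Marcinek, \emph{On crossed product of algebras}, J. Math. Phys. \textbf{41} (2000), 6959--6975.

\bibitem{CSV}
A.~\v{C}ap, H.~Schichl and J.~Van\v{z}ura, \emph{On twisted tensor products of algebras}, Comm. Algebra \textbf{23} (1995), 4701--4735.

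\bibitem{CG}
A.~Conner and P.~Goetz, \emph{The Koszul property for graded twisted tensor products}, J. Algebra \textbf{513} (2018), 50--90; arXiv:1708.02514.

\bibitem{CG2}
A.~Conner and P.~Goetz, \emph{Classification, Koszulity and Artin--Schelter regularity of certain graded twisted tensor products}, J. Noncommut. Geom. \textbf{15} (2021), 41--78; arXiv:1811.10069.

\bibitem{JLS}
P.~Jara, J.~L\'opez Pe\~na and D.~\c{S}tefan, \emph{Koszul pairs and applications}, J. Noncommut. Geom. \textbf{11} (2017), 1289--1350.

\bibitem{PP}
A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, American Mathematical Society, 2005.

\bibitem{Priddy}
S.~B.~Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem{WW}
C.~Walton and S.~Witherspoon, \emph{Poincar\'e--Birkhoff--Witt deformations of smash product algebras from Hopf actions on Koszul algebras}, Algebra Number Theory \textbf{8} (2014), 1701--1731.

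\end{thebibliography}

\end{document}
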